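\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\last}{\operatorname{last}}
\begin{document}

\begin{center}
{\Large Determinant formulas for the $\tau$-functions\\[2mm]
of Weyl groups of arbitrary type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip8mm

\noindent{\it Abstract}.
The $\tau$-functions of the Noumi--Yamada representation of a Weyl group are
expressed as determinants for every generalized Cartan matrix, symmetrizable or
not. This proves the regularity conjecture in full, and leads to a
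classification of the orientation matrices for which regularity holds. The
symmetrizability hypothesis is also removed from the regularity theorem for
nilpotent Poisson algebras.

\section{Introduction}

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix with Weyl group $W$.
Noumi and Yamada \cite[Theorem 2.1]{NY1} showed that the formulas
\begin{equation}\label{rep}
s_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i,\quad
s_i(f_j)=f_j+\frac{\alpha_i}{f_i}u_{ij},\quad
s_i(\tau_j)=\tau_j\Big(f_j\prod_{l\in I}\tau_l^{-a_{lj}}\Big)^{\delta_{ij}}
\end{equation}
define an action of $W$ on the field $\C(\alpha;f;\tau)$, provided that the
complex matrix $U=(u_{ij})$ satisfies
\begin{equation}\label{U0}
\begin{array}{ll}
u_{ij}=0 & \text{if } i=j \text{ or } a_{ij}=0,\\
u_{ij}=a_{ij}u_{ji} & \text{if } a_{ji}=-1 \text{ and } a_{ij}\ge-3.
\end{array}
\end{equation}
The types $A^{(1)}_2$, $A^{(1)}_3$ and $D^{(1)}_4$ give the B\"acklund
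transformations of $P_{IV}$, $P_V$ and $P_{VI}$. Each $w(\tau_k)$ is a Laurent
monomial in $\tau$ times a rational function $\phi_w(\Lambda_k)$ of $\alpha$ and
$f$. The regularity conjecture \cite[Conjecture 2.5]{NY1} asserts that, for any
$A$, this function is a polynomial in $\alpha,f,u$ with integer coefficients if
\begin{equation}\label{skew}
u_{ij}a_{ji}+a_{ij}u_{ji}=0\qquad(i,j\in I).
\end{equation}

Yamada \cite{Y} proved the conjecture in the types $A_\infty$ and $A^{(1)}_l$ by
means of determinants of Giambelli and Jacobi--Trudi type. Noumi and Yamada
\cite{NY2} then constructed a similar action from any nilpotent Poisson algebra,
and used Kac--Moody groups to prove regularity, including integrality, for
symmetrizable $A$. Kuroki \cite{Ku} proved the quantum analogue, again for
symmetrizable $A$. As far as we know, the non-symmetrizable case has remained
open, and the determinant formulas have not been extended to general type.

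In this paper we give two determinant formulas valid for every $A$. The first
(Theorem 1) has the smallest possible size, and contains the Giambelli formula of
\cite{Y}. The second (Theorem 2) is larger, but all its entries are given in
closed form. The conjecture follows in full. In fact \eqref{skew} is stronger
than necessary, and Theorem 3 gives the exact condition on $U$ for regularity.
Finally, Theorem 4 proves the regularity theorem of \cite{NY2} without
symmetrizability. It also shows that the $\tau$-functions are irreducible for the
universal Poisson algebra, and in the simply-laced case of \eqref{rep}.

Our main tool is the reflection of representations of deformed preprojective
algebras, due to Crawley-Boevey and Holland \cite{CBH} and Nakajima \cite{N2};
see \cite{Yk} for its relation to Painlev\'e equations. Such representations were
used to solve KP hierarchies by Wilson \cite{Wi} and by Chalykh and Silantyev
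\cite{CS}. The new observation is that the reflection acts on a suitable
determinant exactly as $s_i$ acts on the $\tau$-functions.

\section{The $\tau$-functions}

We take $I$ finite. This covers locally finite matrices such as $A_\infty$, since
$\phi_w(\Lambda_k)$ involves only the indices occurring in $w$. Let $h_i$,
$\alpha_i$, $\Lambda_i$ be the simple coroots, simple roots and fundamental
weights, so that $\langle h_i,\alpha_j\rangle=a_{ij}$ \cite{Kac}. Put
$\tau^\Lambda=\prod_i\tau_i^{\langle h_i,\Lambda\rangle}$. Fix $k\in I$, and
define $\phi_w=\phi_w(\Lambda_k)$ by $w(\tau_k)=\phi_w\,\tau^{w\Lambda_k}$. Then
\begin{equation}\label{rec}
\phi_1=1,\qquad \phi_{s_iw}=f_i^{\langle h_i,w\Lambda_k\rangle}\,s_i(\phi_w).
\end{equation}
The matrix $U$ always satisfies \eqref{U0}. Except in Theorem 3 and Section 5, we
also assume
\begin{equation}\label{U}
u_{ij}=a_{ij}u_{ji}\qquad\text{whenever }a_{ji}=-1.
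\end{equation}
This follows from \eqref{skew}, but imposes nothing on pairs with
$a_{ij},a_{ji}\le-2$.

In \cite{Y} the type $A^{(1)}_l$ is obtained by folding $A_\infty$. Similarly, we
obtain any $(A,U)$ by folding a tree. We write $x\sim y$ for adjacent vertices.

\begin{lem}\label{tree}
There exist a tree $T$, a coloring $x\mapsto\bar x\in I$ of its vertices in which
adjacent vertices have different colors, a vertex $o$ of color $k$, and integral
linear combinations $c_{xy}=-c_{yx}$ $(x\sim y)$ of the $u_{ij}$, such that for
every vertex $y$ of color $j$ and every $i\ne j$
\begin{equation}\label{fold}
\#\{x\sim y\mid \bar x=i\}=-a_{ij},\qquad
\sum_{x\sim y,\ \bar x=i}c_{xy}=u_{ij}.
\end{equation}
\end{lem}

\begin{proof}
For $a_{ij}<0$, let $H_{ij}=H_{ji}$ be the tree with alternating colors $i,j$
whose vertices of color $j$ have degree $-a_{ij}$ and whose vertices of color $i$
have degree $-a_{ji}$. We first solve \eqref{fold} on $H_{ij}$. If $a_{ji}=-1$,
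it is a star with center $y$ of color $j$, and $c_{yx}=u_{ji}$ is a solution by
\eqref{U}. The case $a_{ij}=-1$ is symmetric. Otherwise all degrees are at least
$2$. Choose a base vertex and treat the vertices in order of distance from it.
Each has an edge leading away from the base. Choose $c$ on this edge so that the
equation at the vertex holds, and put $c=0$ on its other new edges.

To build $T$, start from $o$. Whenever a vertex $y$ of color $j$ has no neighbor
of a color $i$ with $a_{ij}<0$, attach a new copy of $H_{ij}$ at $y$. Continue
indefinitely.
\end{proof}

Add to $T$ an uncolored vertex $\infty$, adjacent only to $o$. For $x\sim y$, put
$\e_{xy}=1$ if $y$ is farther from $\infty$ than $x$, and $\e_{xy}=-1$ otherwise.
For adjacent $x,y\in T$, put $t_{xy}=1$ if $\e_{xy}=1$, and $t_{xy}=c_{xy}$
otherwise. Thus
\begin{equation}\label{tt}
\e_{xy}t_{xy}t_{yx}=-c_{xy}.
\end{equation}
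Sums over the neighbors of $o$ include $\infty$.

The role of the Young diagrams is played by finitely supported integer vectors
$\nu=(\nu_x)_{x\in T}$, which we always extend by $\nu_\infty=1$. For $x\in T$ put
\[
m_x(\nu)=\sum_{y\sim x}\nu_y-2\nu_x .
\]
Let $\sigma_i\nu$ be obtained by adding $m_x(\nu)$ to $\nu_x$ for all $x$ of color
$i$. Then $\sigma_i^2=1$. Fix a reduced word $w=s_{i_\ell}\cdots s_{i_1}$, and put
\[
w_r=s_{i_r}\cdots s_{i_1},\qquad
\nu^{(r)}=\sigma_{i_r}\cdots\sigma_{i_1}(0)\qquad(0\le r\le\ell).
\]

\begin{lem}\label{dim}
We have
\[
\Lambda_k-w_r\Lambda_k=\sum_{x\in T}\nu^{(r)}_x\alpha_{\bar x},\qquad
\sum_{\bar x=i}m_x(\nu^{(r)})=\langle h_i,w_r\Lambda_k\rangle .
\]
Moreover $m_x(\nu^{(r-1)})\ge0$ if $\bar x=i_r$. In particular
$\nu_x^{(r)}\ge0$.
\end{lem}

\begin{proof}
By \eqref{fold},
$\sum_{\bar x=i}m_x(\nu)=\langle h_i,\Lambda_k-\sum_{y\in T}\nu_y\alpha_{\bar y}\rangle$
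for every $\nu$. The two identities follow by induction on $r$.

Let $e_x$ be the simple roots of the simply-laced root system of $T$. Let
$\tilde s_i$ be the product of the commuting simple reflections at the vertices
of color $i$. We have $m_y(0)=\delta_{yo}$, and $\sigma_i$ transforms the $m_y$ by
the same formulas as $\tilde s_i$ transforms the $e_y$. Hence $m_x(\nu^{(r-1)})$
is the coefficient of $e_o$ in $\tilde s_{i_1}\cdots\tilde s_{i_{r-1}}(e_x)$.
This vector is a real root of a finite subtree, so its coefficients have a common
sign. The map $e_y\mapsto\alpha_{\bar y}$ sends it to
$s_{i_1}\cdots s_{i_{r-1}}(\alpha_{i_r})$, which is positive because the word is
reduced.
\end{proof}

\section{The determinant formulas}

Let $V_x$ $(x\in T\cup\{\infty\})$ be free modules of rank $\nu_x$ over a
commutative ring. Consider linear maps $B_{xy}:V_y\to V_x$ $(x\sim y)$ satisfying
the deformed preprojective relations
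\begin{equation}\label{mm}
\sum_{y\sim x}\e_{xy}B_{xy}B_{yx}=\alpha_x\cdot1_{V_x}\qquad(x\in T).
\end{equation}
There is no equation at $\infty$. We call $B$ a \emph{solution of dimension $\nu$
with parameters $\alpha_x$}. Let $M(B;f)$ be the matrix on
$\bigoplus_{x\in T}V_x$ with blocks
\[
M_{xx}=f_x\cdot1_{V_x},\qquad M_{xy}=t_{xy}B_{xy}\quad(x\sim y),
\]
and all other blocks zero. Unless stated otherwise, $\alpha_x=\alpha_{\bar x}$
and $f_x=f_{\bar x}$.

\begin{thm}
The equations \eqref{mm} have a solution of dimension $\nu^{(\ell)}$ over
$\Z[\alpha]$. For every solution $B$ of this dimension, over $\Z[\alpha]$ or over
any field containing $\C(\alpha)$,
\[
\phi_w(\Lambda_k)=\det M(B;f).
\]
\end{thm}

The proof constructs a solution by taking successive kernels. The size of $M$
equals the degree of $\phi_w$ in $f$, so it cannot be lowered among matrices
whose entries have degree at most one in $f$.

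\medskip
The second formula is read off directly from the word. Put
\[
\beta_r=s_{i_\ell}\cdots s_{i_{r+1}}(\alpha_{i_r})\qquad(1\le r\le\ell).
\]
For $x\in T$ and $1\le r\le\ell+1$, let $\last(x,r)$ be the largest $r'<r$ with
$i_{r'}=\bar x$, if there is one. Put $\last(\infty,r)=0$. A \emph{chain} is a
sequence
\[
\omega=(x_0,r_0)(x_1,r_1)\cdots(x_n,r_n),\qquad (x_n,r_n)=(\infty,0),
\]
such that for each $l<n$ the vertex $x_l\in T$ has color $i_{r_l}$, the vertex
$x_{l+1}$ is adjacent or equal to $x_l$, and $r_{l+1}=\last(x_{l+1},r_l)$. It is
\emph{strict} if $x_{l+1}\ne x_l$ for all $l$. Let $\Omega_x^r$ be the set of
chains beginning with $(x,\last(x,r))$, empty if $\last(x,r)$ is undefined. The
set $\Omega=\bigcup_{x\in T}\Omega_x^{\ell+1}$ is finite. A \emph{head} is an
initial segment of a chain in $\Omega$ that ends at a vertex of $T$.

For strict chains $\omega,\eta$ beginning with $(x,r)$ and $(y,r')$ respectively,
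put
\[
L(\omega,\eta)=\begin{cases}
1&\text{if }\eta=(y,r')\,\omega,\\
\e_{xy}\beta_r&\text{if }\omega=(x,r)\,\eta,\\
0&\text{otherwise.}\end{cases}
\]
Define a matrix $D$, with rows and columns indexed by $\Omega$, as follows.
\begin{itemize}
\item[(D1)] For strict $\omega,\eta\in\Omega$ beginning at $x$ and $y$, put
$D(\omega,\omega)=f_{\bar x}$, and put $D(\omega,\eta)=t_{xy}L(\omega,\eta)$ if
$x\sim y$.
\item[(D2)] For a head $\pi$ ending with $(x,r)$, a vertex $y\sim x$, and strict
chains $\omega\in\Omega_x^r$, $\eta\in\Omega_y^r$, put
\[
D(\pi\eta,\pi\omega)=L(\eta,\omega),\qquad
D(\pi\omega,\pi\eta)=\e_{xy}L(\omega,\eta).
\]
\end{itemize}
All other entries are zero. No entry is defined twice, since $\pi$ is recovered
from the last repetition of a vertex in $\pi\omega$.

\begin{thm}
We have
\[
\phi_w(\Lambda_k)=\frac{\det D}{N_w},\qquad
N_w=\prod_\pi\beta_r^{\,\nu_x^{(r-1)}},
\]
where $\pi$ runs over the heads and $(x,r)$ is the last entry of $\pi$.
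\end{thm}

Both theorems are proved in the next section. Theorem 1 and Lemma \ref{dim} give
at once the following.

\begin{cor}
Under \eqref{U}, the function $\phi_w(\Lambda_k)$ is a polynomial in $\alpha,f,u$
with integer coefficients. Its leading term in $f$ is $\prod_if_i^{n_i}$, where
$\Lambda_k-w\Lambda_k=\sum_in_i\alpha_i$. In particular, the regularity
conjecture holds for every generalized Cartan matrix.
\end{cor}

The same method decides regularity for all the representations \eqref{rep}.

\begin{thm}
Assume only \eqref{U0}. The functions $\phi_w(\Lambda_k)$ $(w\in W,\ k\in I)$ are
all polynomials in $f$ if and only if
\begin{equation}\label{iff}
u_{ji}\,(u_{ij}-a_{ij}u_{ji})=0\qquad\text{whenever }a_{ji}=-1.
\end{equation}
In that case they all belong to $\Z[u][\alpha,f]$.
\end{thm}

\begin{ex}
Let the Dynkin diagram be a simply-laced star with center $k=0$ and leaves
$1,\dots,n$. The case $n=4$ is that of $P_{VI}$. Here $T$ is the diagram itself.
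For $w=s_0s_n\cdots s_1s_0$ we have $\nu_0=n$ and $\nu_1=\dots=\nu_n=1$. Let
$B_{0i}$ be the $i$-th unit column, and let $B_{i0}$ be the $i$-th row of
$\Gamma=(\alpha_0\delta_{ij}-\alpha_0-\alpha_i)_{i,j}$. Since $\Gamma-\alpha_0$ has
rank one, this extends to a solution of \eqref{mm}. Theorem 1 gives
\[
\phi_w(\Lambda_0)=\det\Big(\delta_{ij}(f_0f_i+\alpha_0u_{0i})
-(\alpha_0+\alpha_i)u_{0i}\Big)_{1\le i,j\le n}.
\]
\end{ex}

\begin{ex}
Take type $A_2$ with $I=\{0,1\}$, $u_{01}=1$, $k=0$ and $w=s_0s_1s_0$. Omitting
the final $(\infty,0)$, the chains in $\Omega$ are $(1,2)(0,1)$, $(0,3)$,
$(0,3)(1,2)(0,1)$ and $(0,3)(0,1)$. Then $N_w=\alpha_0$ and
\[
\det D=\det\begin{bmatrix}
f_1&0&-1&0\\ 0&f_0&0&1\\ \alpha_0&0&f_0&-\alpha_0-\alpha_1\\ 0&\alpha_1&1&0
\end{bmatrix}=\alpha_0(f_0f_1-\alpha_1).
\]
\end{ex}

\section{Proof of the Theorems}

Let $B$ be a solution and $x\in T$. Put $E_x=\bigoplus_{y\sim x}V_y$ and
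\[
\ma=(B_{yx})_y:V_x\to E_x,\qquad \mb=(\e_{xy}B_{xy})_y:E_x\to V_x .
\]
The equation \eqref{mm} at $x$ reads $\mb\ma=\alpha_x$. Suppose that $\mb$ is
surjective with free kernel; over a field this holds if $\alpha_x\ne0$. The
\emph{reflection} $B'$ of $B$ at $x$ \cite{CBH,N2} is obtained by replacing
$V_x,\ma,\mb$ with
\[
V_x'=\ker\mb,\qquad \ma'=\text{the inclusion},\qquad \mb'=\ma\mb-\alpha_x .
\]
In the following key lemma, the $\alpha_y$, $f_y$ and $c_{yz}=-c_{zy}$ are
arbitrary and need not respect the coloring.

\begin{lem}\label{refl}
The reflection $B'$ is a solution with $\nu'_x=\nu_x+m_x(\nu)$. Its parameters
are $-\alpha_x$ at $x$, $\alpha_y+\alpha_x$ at $y\sim x$, and $\alpha_y$
elsewhere. Moreover
\[
\det M(B';f)=f_x^{\,m_x(\nu)}\det M(B;f^*),
\]
where $f^*_y=f_y-\alpha_xc_{xy}/f_x$ for $y\sim x$, and $f_y^*=f_y$ otherwise.
\end{lem}

\begin{proof}
We have $\mb'\ma'=-\alpha_x$ and $\ma'\mb'=\ma\mb-\alpha_x$. The latter means
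\begin{equation}\label{BB}
B'_{yx}B'_{xz}=B_{yx}B_{xz}-\delta_{yz}\e_{xy}\alpha_x\qquad(y,z\sim x).
\end{equation}
This proves the statements on dimensions and parameters. Let $M_0$ be $M(B;f)$
with the rows and columns of $V_x$ removed. Eliminating the block $f_x1_{V_x}$
gives
\[
\det M(B;f)=f_x^{\nu_x}
\det\Big(M_0-f_x^{-1}\big(t_{yx}t_{xz}B_{yx}B_{xz}\big)_{y,z}\Big),
\]
where $y,z$ run over the neighbors of $x$ in $T$. The same formula holds for
$B'$, with the same $M_0$. By \eqref{BB} and \eqref{tt}, the matrix for $B'$
differs from that for $B$ only by the scalars $-\alpha_xc_{xy}/f_x$ in the
diagonal blocks $y\sim x$.
\end{proof}

Vertices of color $i$ are pairwise non-adjacent, and almost all of them have
$E_x=V_x=0$. We may therefore reflect at all of them simultaneously. By
\eqref{fold}, the result $B'$ has dimension $\sigma_i\nu$ and parameters
$s_i(\alpha_j)$, and
\begin{equation}\label{key}
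\det M(B';f)=f_i^{\,m}\det M\Big(B;\big(f_j-\alpha_iu_{ij}/f_i\big)_j\Big),
\qquad m=\sum_{\bar x=i}m_x(\nu).
\end{equation}

To work over $\Z[\alpha]$ we use Nakajima's stability condition and dimension
count \cite{N1}. We include the argument, since it is needed in every
characteristic. A solution over a field is \emph{stable} if the only family of
subspaces $S_x\subset V_x$ with $S_\infty=0$ preserved by all the $B_{xy}$ is
zero. Put
\[
q(\nu)=\sum_{\{x,y\}}\nu_x\nu_y-\sum_{x\in T}\nu_x^2,
\]
where the first sum is over all edges, including $\{o,\infty\}$.

\begin{lem}\label{stab}
If there is a stable solution of dimension $\nu$ over a field, with any
parameters, then $q(\nu)\ge0$.
\end{lem}

\begin{proof}
The space of all families $C=(C_{xy}:V_y\to V_x)_{x\sim y}$ has dimension
$2\sum_{\{x,y\}}\nu_x\nu_y$. It carries the nondegenerate alternating form
$\Theta(C,C')=\sum_{x\sim y}\e_{xy}\tr(C_{xy}C'_{yx})$, summed over ordered pairs.
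For $\xi_x\in\operatorname{End}V_x$ with $\xi_\infty=0$, put
$\xi\cdot B=(\xi_xB_{xy}-B_{xy}\xi_y)$. If $\xi\cdot B=0$, then the spaces
$\xi_xV_x$ are preserved by $B$, so $\xi=0$. By \eqref{mm},
\[
\Theta(\xi\cdot B,\xi'\cdot B)=\sum_{x\in T}\alpha_x\tr[\xi_x,\xi'_x]=0 .
\]
Hence the $\xi\cdot B$ form an isotropic subspace of dimension
$\sum_{x\in T}\nu_x^2$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
We first construct, by induction on $r$, a solution of dimension $\nu^{(r)}$ over
$\Z[\alpha]$ that is stable modulo every maximal ideal. For $r=0$ take $B=0$. Let
$B$ be such a solution of dimension $\nu=\nu^{(r-1)}$, and let $\bar x=i_r$.
Since $q$ is invariant under all the $\sigma_i$, we have $q(\nu)=0$.

Suppose that $\mb$ is not surjective. Then it is not surjective modulo some
maximal ideal. Over the residue field, replace $V_x$ by a hyperplane containing
the image of $\mb$. This gives a stable solution for which $q$ takes the value
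$-m_x(\nu)-1$. That value is negative by Lemma \ref{dim}, contradicting Lemma
\ref{stab}. So $\mb$ is surjective. Its kernel is free, because finitely
generated projective modules over $\Z[\alpha]$ are free (the Quillen--Suslin
theorem \cite{Q}). Thus the reflection $B'$ is defined, and its formation
commutes with reduction.

Over a residue field, let $S'$ be a family preserved by $B'$ with $S'_\infty=0$.
Put $S_y=S'_y$ for $y\ne x$, and $S_x=\mb(\bigoplus_{y\sim x}S'_y)$. Since
$\ma\mb=\ma'\mb'+\alpha_x$, the family $S$ is preserved by $B$, and so is zero.
Then $\ma'(S'_x)=0$, whence $S'=0$. So $B'$ is again stable. Reflect at all
vertices of color $i_r$, and apply the automorphism $s_{i_r}$ of $\Z[\alpha]$ to
the entries. This gives the required solution of dimension $\nu^{(r)}$.

We prove the formula by induction on $\ell$, for all fields containing
algebraically independent elements $\alpha_j$ over $\C$. It is trivial for
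$\ell=0$. Let $B$ have dimension $\nu^{(\ell)}$, put $i=i_\ell$, and let $B'$ be
its reflection at all vertices of color $i$. Then $B'$ has dimension
$\nu^{(\ell-1)}$ and algebraically independent parameters $s_i(\alpha_j)$. Hence
$\det M(B';f)=\phi_{w_{\ell-1}}(s_i(\alpha);f)$. In \eqref{key} we have
$m=-\langle h_i,w_{\ell-1}\Lambda_k\rangle$ by Lemma \ref{dim}. Substituting
$s_i(f_j)$ for $f_j$ there, we obtain
\[
\det M(B;f)=f_i^{\langle h_i,w_{\ell-1}\Lambda_k\rangle}s_i(\phi_{w_{\ell-1}}),
\]
which is $\phi_w$ by \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We work over $\C(\alpha)$. Start from the zero solution with parameters
$w(\alpha_j)$, and reflect at the colors $i_1,\dots,i_\ell$ in turn. Let
$(V^r,B^r)$ be the solution just before the $r$-th step. It has dimension
$\nu^{(r-1)}$ and parameters $s_{i_\ell}\cdots s_{i_r}(\alpha_j)$. So Theorem 1
applies to $B^{\ell+1}$. At the $r$-th step $\mb\ma=-\beta_r$, and $\mb'/\beta_r$
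is the projection onto $\ker\mb$ along $\operatorname{im}\ma$.

Let $P_x^r$ be the vector space with basis the strict chains in $\Omega_x^r$. If
$\bar x=i_r$, prefixing $(x,r)$ gives identifications
\begin{equation}\label{split}
\Omega_x^{r+1}=\Omega_x^r\sqcup\bigsqcup_{y\sim x}\Omega_y^r,\qquad
P_x^{r+1}=\bigoplus_{y\sim x}P_y^r .
\end{equation}
At other vertices nothing changes from $r$ to $r+1$. Define
$\iota_x^r:V_x^r\to P_x^r$ and $\varpi_x^r:P_x^r\to V_x^r$ to be the identity for
$x=\infty$, zero for $x\in T$ and $r=1$, and for $\bar x=i_r$
\[
\iota_x^{r+1}=\Big(\bigoplus_{y\sim x}\iota_y^r\Big)\ma',\qquad
\varpi_x^{r+1}=\beta_r^{-1}\mb'\Big(\bigoplus_{y\sim x}\varpi_y^r\Big).
\]
Then $\varpi_x^r\iota_x^r=1$. For $\bar x=i_r$ and $y\sim x$, the block
$P_x^{r+1}\to P_y^{r+1}$ of $L$ is the projection in \eqref{split}. The opposite
block is $\e_{xy}\beta_r$ times the inclusion. By induction it follows that
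\begin{equation}\label{comp}
B^r_{xy}=\varpi_x^r\,L\,\iota_y^r\qquad\text{for all $r$ and all }x\sim y.
\end{equation}

Let $Z_x^r$ be the matrix indexed by $\Omega_x^r$ that is given by rule (D2)
alone, where $\pi$ now runs over the initial segments of chains in $\Omega_x^r$.
We claim the following. For every finite-dimensional space $X$ and every operator
$Y$ on $P_x^r\oplus X$, extended by zero on the non-strict chains,
\begin{equation}\label{claim}
\det(Y+Z_x^r)=\kappa_x^r\,
\det\big((\varpi_x^r\oplus1)\,Y\,(\iota_x^r\oplus1)\big).
\end{equation}
Here $\kappa_x^1=\kappa_\infty^r=1$, and $\kappa_x^r$ changes only when
$\bar x=i_r$, by
\[
\kappa_x^{r+1}=\beta_r^{\,\nu_x^{(r-1)}}\kappa_x^r\prod_{y\sim x}\kappa_y^r .
\]

The claim is trivial for $r=1$. Let $\bar x=i_r$. With respect to \eqref{split},
the matrix $Z_x^{r+1}$ is the direct sum of $Z_x^r$ and the $Z_y^r$, plus the
entries with $\pi=(x,r)$. These entries involve only $P_x^r$ and the $P_y^r$.
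Apply \eqref{claim} at stage $r$ to each part of \eqref{split} in turn, counting
everything else as part of $X$. By \eqref{comp}, we get
\[
\det(Y+Z_x^{r+1})=\kappa_x^r\prod_{y\sim x}\kappa_y^r\cdot
\det\begin{bmatrix}Y'&\ma\\ \mb&0\end{bmatrix},
\]
where $Y'$ is the compression of $Y$ to $E_x\oplus X$ by the maps $\varpi_y^r$ and
$\iota_y^r$. Decompose $E_x=\ker\mb\oplus\operatorname{im}\ma$. The last
determinant is then $\det(-\mb\ma)=\beta_r^{\nu_x^{(r-1)}}$ times the determinant
of the block of $Y'$ on $\ker\mb\oplus X$. This proves \eqref{claim} at stage
$r+1$.

Finally, $D$ is the sum of $\bigoplus_{x\in T}Z_x^{\ell+1}$ and the matrix (D1).
By \eqref{comp}, the latter compresses to $M(B^{\ell+1};f)$. Applying
\eqref{claim} at every $x$ gives $\det D=\phi_w\prod_x\kappa_x^{\ell+1}$. The
recursion for $\kappa$ shows that $\prod_x\kappa_x^{\ell+1}=N_w$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
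Suppose $(a_{ij},a_{ji})=(-n,-1)$, and put $e=u_{ij}-a_{ij}u_{ji}$. By \eqref{U0},
$e=0$ unless $n\ge4$. Using \eqref{rec} we find
\begin{align*}
\phi_{s_js_i}(\Lambda_i)&=f_if_j+\alpha_ju_{ji},\\
\phi_{s_is_js_i}(\Lambda_i)&=f_i^{n-1}(f_if_j+\alpha_ju_{ji}+\alpha_ie),\\
\phi_{s_js_is_js_i}(\Lambda_i)&=f_j^{-1}(f_if_j+\alpha_ju_{ji})^{n-1}
\big(f_if_j+(\alpha_i+\alpha_j)e\big).
\end{align*}
The last function has a pole along $f_j=0$ if $u_{ji}e\ne0$. So \eqref{iff} is
necessary.

Now assume \eqref{iff}. Call a pair $(i,j)$ as above \emph{exceptional} if
$e\ne0$; then $n\ge4$ and $u_{ji}=0$. We modify the tree of Lemma \ref{tree} by
giving each vertex a weight $d_x\in2^{\Z}$, with $d_o=1$. In place of
\eqref{fold} we require, for every $y$ of color $j$ and every $i\neq j$,
\begin{equation}\label{fold2}
\sum_{x\sim y,\ \bar x=i}d_x=-a_{ij}d_y,\qquad
\sum_{x\sim y,\ \bar x=i}d_xc_{xy}=u_{ij}.
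\end{equation}
For a non-exceptional pair, use $H_{ij}$ with a constant weight $d$ and divide
its $c_{xy}$ by $d$. For an exceptional pair, use a doubly infinite path whose
vertices alternately have color $j$, weight $d$, and color $i$, weight $2d$.
Attach to each vertex of color $j$ a further $n-4$ leaves of color $i$ and weight
$d$, with $c=0$ on their edges. Along the path, the second equation of
\eqref{fold2} can be solved edge by edge. Glue these pieces as before, choosing
$d$ each time so that the weights match. The resulting tree has the following
property.
\begin{itemize}
\item[$(*)$] If $x\sim y$ and $d_x<d_y$, then all neighbors of $y$ of color
$\bar x$ have weight $d_x$, and $u_{\bar x\bar y}=0$.
\end{itemize}

Define $\nu^{(r)}$ on this tree as before. The first part of the proof of Lemma
\ref{dim}, with $\nu_y$ weighted by $d_y$, gives
\begin{equation}\label{wsum}
\sum_{\bar x=i}d_x\,m_x(\nu^{(r)})=\langle h_i,w_r\Lambda_k\rangle .
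\end{equation}
Define solutions $B^{[r]}$ over $\C(\alpha)$ as follows. Put $B^{[0]}=0$. To get
$B^{[r]}$, apply $s_{i_r}$ to the entries of $B^{[r-1]}$ and reflect at the color
$i_r$. By \eqref{fold2}, $B^{[r]}$ has parameters $d_x\alpha_{\bar x}$.

For $\theta>0$, let $\Delta_r(\theta)$ be $\det M(B^{[r]};f)$, computed with $f_x$
replaced by $1$ if $d_x<\theta$, and with $c_{xy}$ replaced by $0$ if
$\min(d_x,d_y)<\theta$. By $(*)$, the second equation of \eqref{fold2} remains
true at every $y$ with $d_y\ge\theta$. Lemma \ref{refl} therefore gives
\[
\Delta_r(\theta)=f_{i_r}^{\,m_r(\theta)}s_{i_r}\big(\Delta_{r-1}(\theta)\big),
\qquad m_r(\theta)=\sum_{\bar x=i_r,\ d_x\ge\theta}m_x(\nu^{(r-1)}).
\]
Choose a positive integer $N$ with $Nd_x\in\Z$ for all $x$ within distance $\ell$
of $o$. By \eqref{wsum},
$\sum_{l\ge1}m_r(l/N)=N\langle h_{i_r},w_{r-1}\Lambda_k\rangle$. Comparison with
\eqref{rec} yields
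\[
\phi_w^{\,N}=\prod_{l\ge1}\Delta_\ell(l/N),
\]
where almost all factors are $1$. The right side lies in the integrally closed
ring $\C(\alpha)[f]$, and hence so does $\phi_w$.

Integrality follows as in the Corollary of \cite{Y}. If
$\phi_w\in\Z[u][\alpha,f]$, then by \eqref{rec} the polynomial $\phi_{s_iw}$ lies
in $\Z[u][\alpha,f,f_i^{-1}]$, and so in $\Z[u][\alpha,f]$.
\end{proof}

\section{Nilpotent Poisson algebras}

We recall the setting of \cite{NY2}. Let $\mathcal A_0$ be a Poisson
$\C$-algebra without zero divisors. Assume that it is generated as a Poisson
algebra by nonzero elements $f_i$, and that the derivations
$\partial_i=\{f_i,\cdot\}$ satisfy $\partial_i^{1-a_{ij}}f_j=0$ for $i\ne j$. Each
$\partial_i$ is then locally nilpotent. Let $K$ be the field of fractions of the
polynomial ring $\mathcal A_0[\lambda]=\mathcal A_0[\lambda_i;\,i\in I]$. By
\cite[Theorems 1.1 and 1.2]{NY2}, for any $A$ the formulas
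\[
s_i(\lambda_j)=\lambda_j-a_{ji}\lambda_i,\quad
s_i(\psi)=\sum_{l\ge0}\frac{1}{l!}\Big(\frac{\lambda_i}{f_i}\Big)^l\partial_i^l\psi
\ \ (\psi\in\mathcal A_0),\quad
s_i(\tau^\Lambda)=f_i^{\langle h_i,\Lambda\rangle}\tau^{s_i\Lambda}
\]
define an action of $W$ on $K[\tau^{\pm1}]$. The functions $\phi_w(\Lambda_k)$ are
defined as before and satisfy \eqref{rec}. For symmetrizable $A$, the first
assertion below is \cite[Theorem 1.3]{NY2}.

\begin{thm}
For every generalized Cartan matrix,
$\phi_w(\Lambda_k)\in\mathcal A_0[\lambda]$. Suppose further that
\begin{itemize}
\item[\rm(G)] $\mathcal A_0$ is a unique factorization domain, each $f_i$ is
prime, and $f_i$ does not divide $\partial_i^{-a_{ij}}f_j$ for $j\ne i$.
\end{itemize}
Then $\phi_w(\Lambda_k)$ is irreducible in $\mathcal A_0[\lambda]$ whenever
$w\Lambda_k\ne\Lambda_k$.
\end{thm}

The proof is modelled on the upper bounds of cluster algebras \cite{BFZ}; compare
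\cite{GLS} for the irreducibility. Put $R=\mathcal A_0[\lambda][\tau^{\pm1}]$.
Under (G), let $v_i$ be the $f_i$-adic valuation on the field of fractions of $R$.

\begin{lem}\label{val}
Assume {\rm(G)}, and let $i\ne j$. Then $v_i(s_is_js_iF)\ge0$ for all $F\in R$.
\end{lem}

\begin{proof}
Put $m=-a_{ij}$ and $O=\{z\in K\mid v_i(z)\ge0\}$. Extend the bracket
$K$-bilinearly to $K\otimes_\C\mathcal A_0$, and let
$\mu:K\otimes_\C\mathcal A_0\to K$ be multiplication. For $t\in K$, the map
$E_i(t)=\exp(t\partial_i)$ is a $K$-linear Poisson automorphism of
$K\otimes_\C\mathcal A_0$. For $\psi\in\mathcal A_0$ the definitions give
\begin{gather*}
s_is_j(\psi)=\mu\big(E_i(t_1)E_j(t_2)\psi\big),\qquad
s_is_js_i(\psi)=\mu\big(E_i(t_1)E_j(t_2)E_i(t_3)\psi\big),\\
t_1=\lambda_i/f_i,\qquad t_2=s_i(\lambda_j/f_j),\qquad t_3=s_is_j(\lambda_i/f_i).
\end{gather*}
The element $Y(t)=E_i(t)f_j$ is a polynomial of degree $m$ in $t$. Write $Y$ and
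$Y'$ for $Y(t_1)$ and $\frac{dY}{dt}(t_1)$. By (G), $g=s_i(f_j)=\mu(Y)$ has
$v_i(g)=-m$. Put $\gamma=s_i(\lambda_j)$. Then $t_2=\gamma/g$ has valuation $m$,
and $t_2Y\in O\otimes\mathcal A_0$. Consequently
\[
E_i(t_1)E_j(t_2)E_i(-t_1)=\exp\ad(t_2Y)
\]
preserves $O\otimes\mathcal A_0$; the series is finite on each element.

Since $E_i(t)$ fixes $f_i$ and $\{Y,f_i\}=-Y'$, the element $g'=s_is_j(f_i)$
equals
\[
g'=f_i-t_2\,\mu(Y')
-\sum_{l\ge2}\frac1{l!}\,\mu\Big(\ad(t_2Y)^{l-2}\,t_2^2\{Y,Y'\}\Big).
\]
As a polynomial in $t_1$, the bracket $\{Y,Y'\}$ has degree at most $2m-2$,
because the leading coefficients of $Y$ and $Y'$ are proportional. So the sum
lies in $f_i^2O$. Also $t_1Y'-mY$ has degree at most $m-1$, so
$t_1\mu(Y')/g\equiv m\pmod{f_iO}$. Therefore
\[
g'\equiv f_i\,(\lambda_i-m\gamma)/\lambda_i\pmod{f_i^2O}.
\]
Now $s_is_j(\lambda_i)=m\gamma-\lambda_i$ is a nonzero linear form in $\lambda$.
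Hence $v_i(g')=1$, and $t_3=(m\gamma-\lambda_i)/g'\equiv-t_1\pmod O$. It follows
that
\[
s_is_js_i(\psi)=\mu\big(\exp\ad(t_2Y)\,E_i(t_1+t_3)\,\psi\big)\in O .
\]
The $\lambda$-variables are sent to linear forms. Finally, with
$l=\langle h_i,\Lambda\rangle$ and $l'=\langle h_j,s_i\Lambda\rangle$,
\[
s_is_js_i(\tau^\Lambda)=(g')^{l}\,g^{l'}f_i^{\,ml'-l}\,\tau^{s_is_js_i\Lambda},
\]
which has valuation $0$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
First assume (G). Since $s_iR\subset R[f_i^{-1}]$, we have a subring
\[
\mathcal U=\{F\in R\mid s_iF\in R\text{ for all }i\}
=\{F\in R\mid v_i(s_iF)\ge0\text{ for all }i\}.
\]
Let $F\in\mathcal U$ and $j\in I$. Then $s_jF\in R$ and $s_j(s_jF)=F\in R$. For
$i\ne j$ we have $s_i(s_jF)=(s_is_js_i)(s_iF)$, which has $v_i\ge0$ by Lemma
\ref{val}. Thus $s_jF\in\mathcal U$, so $\mathcal U$ is $W$-stable. It contains
$\tau_k$. Hence $w(\tau_k)\in R$, that is, $\phi_w\in\mathcal A_0[\lambda]$.

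We have $v_i(s_i\tau_j)=\delta_{ij}$. Hence $R$ is the localization of
$\mathcal U$ at the monomials in $\tau$, and
$\tau_k\mathcal U=\{F\in\mathcal U\mid v_k(s_kF)>0\}$ is a prime ideal. So
$w(\tau_k)$ is a prime element of $\mathcal U$, and is a prime or a unit of $R$.
By \eqref{rec}, $\phi_w$ takes the value $\prod_if_i^{n_i}$ at $\lambda=0$, where
$\Lambda_k-w\Lambda_k=\sum_in_i\alpha_i$. So it is not a unit if
$w\Lambda_k\ne\Lambda_k$.

For general $\mathcal A_0$, let $\mathfrak n$ be the Lie algebra with generators
$f_i$ and the Serre relations. The Poisson algebra $S(\mathfrak n)$ satisfies (G).
Indeed, it is a polynomial ring, and $\partial_i^{-a_{ij}}f_j$ is an element of
$\mathfrak n$ whose weight differs from that of $f_i$. This element is nonzero,
since its image in the Kac--Moody algebra is nonzero. Now $\mathcal A_0$ is a
quotient of $S(\mathfrak n)$. Each step of \eqref{rec} for $S(\mathfrak n)$ is an
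identity in $S(\mathfrak n)[\lambda][f_i^{-1}]$, so it passes to this quotient.
\end{proof}

\section{Remarks}

\begin{rem}
In type $A_\infty$ with $k=0$ and $u_{i,i\pm1}=\pm1$, we have $T=\Z$, and $\nu_x$
is the number of nodes of content $x$ in the Young diagram of $w\Lambda_0$. For a
hook occupying the vertices $-q,\dots,p-1$, the matrix $M$ is tridiagonal, and its
determinant is the polynomial $X_{p,q}$ of \cite{Y}.

For a general diagram, let $p$ and $q$ run over its Frobenius coordinates, and
write $\alpha_i=v_i-v_{i+1}$ as in \cite{Y}. Take for $B$ the direct sum of the
arms on $x\ge0$ and the direct sum of the legs on $x\le0$. Identify the two copies
of $V_0$ by the Cauchy matrix $C=\big(1/(v_{-q}-v_p)\big)_{q,p}$. Then
\[
B_{01}B_{10}=\operatorname{diag}(v_p-v_1),\qquad
B_{0,-1}B_{-1,0}=C^{-1}\operatorname{diag}(v_0-v_{-q})\,C .
\]
The sum of these two matrices minus $\alpha_0$ has rank one, so $B$ extends to a
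solution of \eqref{mm}. Eliminating all the $V_x$ with $x\ne0$ from $\det M$ gives
\[
\phi_w(\Lambda_0)=\det\Big(\frac{X_{p,q}}{v_{-q}-v_p}\Big)\Big/
\det\Big(\frac1{v_{-q}-v_p}\Big).
\]
Up to the way the normalizing factor is written, this is \cite[Theorem 1]{Y}.
\end{rem}

\begin{rem}
Suppose that all off-diagonal $a_{ij}$ are $0$ or $-1$, and that $u_{ij}\ne0$
whenever $a_{ij}=-1$. Then \eqref{rep} is the case $\mathcal A_0=\C[f]$,
$\{f_i,f_j\}=u_{ij}$, $\lambda_i=\alpha_i$ of Section 5, and (G) holds. So the
nonconstant determinants of Theorem 1 are irreducible in $\C[\alpha,f]$. This
applies to the polynomials of \cite{Y} in types $A_\infty$ and $A^{(1)}_l$
$(l\ge2)$, and to type $D_4^{(1)}$. It fails in the non-simply-laced case, as the
factor $f_i^{n-1}$ in the proof of Theorem 3 shows.
\end{rem}

\begin{rem}
Theorems 1--3 concern the representation \eqref{rep}. For a general nilpotent
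Poisson algebra we have proved regularity, but no determinant formula. We have
not treated the quantum $\tau$-functions of \cite{Ku}.
\end{rem}

\end{document}
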